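\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\KK{{\mathbb K}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\dbar{\overline{\partial}}
\def\gd{\gamma d}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\codim}{codim}

\title{A factorisation theorem in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\subsection{ }
Let $C$ be a smooth curve with $C.C=0$ in a compact K\"ahler surface $Y$. F.~Campana asked whether $C$ must be a fibre of a map to a curve when the image of $\pi_1(C)$ has infinite index in $\pi_1(Y)$. P.~Dingoyan \cite{Din} showed that this is so when $C$ has a compact lift to an infinite Galois covering of $Y$. We treat the Galois case in every codimension, for projective $Y$, and at first with no hypothesis on the normal bundle.

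Let $p:X\to Y$ be a Galois covering of a projective manifold, with group $\Gamma$. The compact subvarieties through very general points of $X$ define a fibration $g:Y\dashrightarrow S$, the $\Gamma$-reduction or Shafarevich map (sect.~\ref{sec-red}). The number $\gd(X)=\dim S$ is positive exactly when $\Gamma$ is infinite.

\medskip
\noindent{\bf Question:} What does $g$ impose on a compact submanifold of $X$ which is not known to move, or to contain a general point?
\medskip

For a vector bundle $N$ on a projective manifold $Z$, let
$$R(N)=\bigoplus_{m\geq 0}H^0(Z,S^mN^*)$$
be the ring of regular functions on its total space, and let $a(N)$ be the transcendence degree of this ring. Our answer is the following.

\begin{theorem}\label{main}
Let $i:Z\to Y$ be an immersion of a compact complex manifold, with normal bundle $N$. If the image of $\pi_1(Z)$ in $\Gamma$ is finite, then
$$a(N)\geq \gd(X).$$
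\end{theorem}

Equality holds for a general fibre of $g$. Nothing is assumed on the group $\Gamma$. If $X$ were holomorphically convex, one would obtain functions on $N$ as leading terms of functions on $X$. But holomorphic convexity fails in general, even for universal coverings \cite{OAI}. The theorem says that the functions predicted by the Shafarevich conjecture always exist on the normal bundle. Its two extreme cases are a weak Lefschetz theorem and a negativity theorem.

\begin{corollary}\label{cor}
Let $i:Z\to Y$ be an immersion of a compact complex manifold in a projective manifold, with normal bundle $N$ of positive rank.
\begin{enumerate}
\item[1)] If $H^0(Z,S^mN^*)=0$ for all $m>0$, then every finite index subgroup of $i_*\pi_1(Z)$ has a normal closure of finite index in $\pi_1(Y)$.
\item[2)] If $Y$ has generically large fundamental group and $i_*\pi_1(Z)$ is finite, then $N^*$ is big.
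\end{enumerate}
\end{corollary}

When $N$ is nef we obtain a factorisation theorem. By a \emph{fibre} of an almost holomorphic fibration we mean a limit of general fibres, so all fibres have the same dimension.

\begin{theorem}\label{fact}
Let $i:Z\to Y$ be an immersion of a compact complex manifold in a projective manifold, with nef normal bundle $N$ of rank $c$. Put $G=i_*\pi_1(Z)$. There is an almost holomorphic fibration $g:Y\dashrightarrow S$ with the following properties, where $H\subset\pi_1(Y)$ is the image of the fundamental group of a general fibre.
\begin{enumerate}
\item[1)] $i(Z)$ is contained in a fibre of $g$, and $\dim S\leq a(N)\leq c$.
\item[2)] $\dim S>0$ if and only if some finite index subgroup of $G$ has a normal closure of infinite index in $\pi_1(Y)$.
\item[3)] $G\cap H$ has finite index in $G$. The normal closure in $\pi_1(Y)$ of any finite index subgroup of $G\cap H$ has finite index in $H$.
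\item[4)] If $\dim S=c$, then $i(Z)$ is a whole fibre of $g$. Moreover, in a finite \'etale covering of a tubular neighbourhood of $Z$, the preimage of $Z$ has a neighbourhood with a proper holomorphic submersion onto a ball, of which it is the central fibre.
\end{enumerate}
\end{theorem}

For a smooth curve with $C.C=0$ in a projective surface, 2) and 4) give back Dingoyan's theorem.

\subsection{ }
In codimension one the fibration is produced by a pluriharmonic function, which comes from the Hodge index theorem. We count jets of sections instead. The analytic core of the paper does not mention $Z$.

\begin{theorem}\label{jets}
Assume $d=\gd(X)>0$. There are a line bundle $L$ on $Y$ and constants $\varepsilon, m_0>0$ such that, at \emph{every} point of $X$ and for all $m\geq m_0$, the $m$-jets of bounded holomorphic sections of $p^*L$ span a space of dimension at least $\varepsilon m^d$.
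\end{theorem}

At a very general point this follows from $L^2$ estimates. To reach the other points we take the supremum of a Wronskian determinant over all sections bounded by $1$. This function is $\Gamma$-invariant, so its logarithm defines a positive current on the compact manifold $Y$. A point with too few jets would give this current a Lelong number larger than its cohomology class allows.

The leading terms along $Z$ of these sections give many rational functions on $N$ with a fixed polar divisor. They generate a field of transcendence degree $d$, and a second count removes the poles.

\subsection{Comparison with earlier work}
Nori \cite{Nor83} proved that $\pi_1(Z)$ has finite index in $\pi_1(Y)$ when $N$ is ample. Napier and Ramachandran \cite{NR} obtained the same conclusion by $L^2$ methods, assuming only that vector bundles have finite dimensional spaces of sections on the formal neighbourhood of $Z$. These theorems need no normal closure. However, their hypotheses fail as soon as $N$ is unitary flat, which is the situation of Campana's question. For curves in surfaces and for divisors, the negativity and factorisation theorems are due to Campana \cite{Cam98} and Dingoyan \cite{Din}. For linear fundamental groups the universal covering is holomorphically convex \cite{EKPR}; see also \cite{Hao} for divisors and linear representations. The theorem of Campana \cite{Cam94} and Koll\'ar \cite{Kol} applies to all groups and all codimensions, but only to subvarieties through very general points.

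Some of our tools have close precedents. Lemma \ref{base} is in the spirit of \cite{NR}. Proposition \ref{sep} is an analogue, for infinite coverings, of the theorem of G.~and L.~F.~Di Cerbo \cite{DD} on Seshadri constants of finite coverings. Lemma \ref{toug} is Tougeron's inequality \cite{Tou}. That missing jets force a Wronskian to vanish is the principle behind the count of Weierstrass points. It has recently been used on compact varieties of any dimension, for canonical non-vanishing (see \cite{Sur}) and in \cite[sect.~13]{Xu}. Our main lemma \ref{wr} applies it to an infinite dimensional space of sections on a non-compact covering.

Our results have two restrictions: $Y$ is projective rather than K\"ahler, and the covering is Galois. The second is discussed at the end of the paper.

\section{Preliminaries}
\subsection{Notations}
Manifolds and coverings are connected, and $n=\dim Y$. Line bundles are written additively. A bundle or a metric on $Y$ and its pull-back to a covering are denoted by the same letter. We write $H^0_b(X,L)$ for the space of bounded holomorphic sections of $L$ on $X$. It does not depend on the metric chosen on $Y$.

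An immersion $Z\to Y$ extends to a local biholomorphism $U\to Y$, where $U$ is a complex manifold which contains $Z$ as a submanifold and deformation retracts onto it. We call $U$ a tubular neighbourhood.

An almost holomorphic fibration is a rational map $g:Y\dashrightarrow S$ to a projective manifold which restricts to a smooth proper surjection $Y^\circ\to S^\circ$, with connected fibres, between Zariski open sets. The fibres over $S^\circ$ are the \emph{general fibres}. A \emph{fibre} is the support of a limit of general fibres in the Chow variety. The image $H$ of the fundamental group of a general fibre is normal in $\pi_1(Y)$, because $\pi_1(Y^\circ)\to\pi_1(Y)$ is onto.

\subsection{The $\Gamma$-reduction}\label{sec-red}
Given $p$ and $g$, put $X^\circ=p^{-1}(Y^\circ)$ and $q=g\circ p:X^\circ\to S^\circ$. For $x\in X^\circ$, let $F_x$ be the connected component of $q^{-1}(q(x))$ through $x$.

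\begin{theorem}[Campana \cite{Cam94}, Koll\'ar \cite{Kol}]\label{CK}
Let $p:X\to Y$ be a Galois covering of a projective manifold. There are an almost holomorphic fibration $g:Y\dashrightarrow S$ and a countable union $\Lambda\supset Y\setminus Y^\circ$ of proper subvarieties of $Y$ such that:
\begin{enumerate}
\item[i)] each $F_x$ is compact;
\item[ii)] if $p(x)\notin\Lambda$, every compact irreducible analytic subset of $X$ through $x$ lies in $F_x$.
\end{enumerate}
\end{theorem}

We put $\gd(X)=\dim S$. By i) and ii), it vanishes if and only if $X$ is compact. The fundamental group of $Y$ is \emph{generically large} when $\gd=n$ for the universal covering.

\subsection{Two elementary lemmas}

\begin{lemma}\label{toug}
Let $f:(\CC^l,0)\to(\CC^n,0)$ be a holomorphic germ of generic rank $n$. There is an integer $\kappa$ such that $\mult_0(h\circ f)\leq\kappa\mult_0h$ for every holomorphic germ $h$.
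\end{lemma}
\begin{proof}
Let $J$ be a non-zero $n\times n$ minor of $df$, and put $\kappa=1+\mult_0J$. By Cramer's rule, $J\cdot(\partial_jh)\circ f$ is a holomorphic combination of first derivatives of $h\circ f$. So $\mult_0((\partial_jh)\circ f)\geq\mult_0(h\circ f)-\kappa$. Now use that some derivative of $h$ of order $\mult_0h$ is a unit.
\end{proof}

Let $V$ be a projective manifold and let $\CC\subset\KK\subset\CC(V)$ be a field. For a divisor $D$ on $V$, put $\KK(D)=\{h\in\KK^*:\dv h+D\geq0\}\cup\{0\}$.

\begin{lemma}\label{count}
Assume that $\KK$ has transcendence degree at most $t$. Let $D,E$ be divisors on $V$.
\begin{enumerate}
\item[1)] $\dim\KK(D+mE)=O(m^t)$ as $m\to+\infty$.
\item[2)] If $D$ is effective and has no component in common with $E$, then
$$\dim\KK(D+mE)-\dim\KK(mE)=O(m^{t-1}).$$
\end{enumerate}
\end{lemma}
\begin{proof}
1) The field $\KK$ is finitely generated. Let $T$ be a smooth projective model of it. After blowing up $V$ we have a surjective morphism $\phi:V\to T$. Each prime divisor $P$ of $T$ is dominated by a component $P'$ of $\phi^*P$, and $\ord_{P'}=e\ord_P$ on $\KK$, with $e\geq1$. So an element of $\KK(D+mE)$ has poles on $T$ only along images of components of $D$ and $E$, and their orders are $O(m)$. Hence $\KK(D+mE)\subset H^0(T,mD_T)$ for a fixed divisor $D_T$ and all $m\geq 1$.

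2) We remove the components of $D$ one at a time. Let $0\leq D'\leq D$, and let $P$ be a prime divisor with coefficient $j>0$ in $D'$. We must bound the dimension of
$$\KK(D'+mE)/\KK(D'-P+mE).$$
This space is zero unless some $u\in\KK$ has $\ord_Pu=-j$. Fix such a $u$. Let $\KK_P\subset\CC(P)$ be the residue field of the valuation $\ord_P$ of $\KK$. If elements of $\KK$ have algebraically independent residues, then together with $u$ they are algebraically independent. So $\KK_P$ has transcendence degree at most $t-1$.

The divisors $D'+\dv u$ and $E$ do not have $P$ as a component. They pull back to divisors $D_1$ and $E_1$ on a resolution of $P$. The map $h\mapsto(h/u)_{|P}$ embeds our quotient in $\KK_P(D_1+mE_1)$, and 1) applies.
\end{proof}

\section{Jets of bounded sections on a covering}
\subsection{Base loci}
In this subsection $p:X\to Y$ is any covering of a projective manifold of dimension $n\geq1$. Let $A$ be a very ample line bundle on $Y$, with a Fubini--Study metric of curvature $\omega$. Then $(X,\omega)$ is a complete K\"ahler manifold. We use the following form of the $L^2$ estimate \cite[Th.~5.1]{Dem}.

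\medskip
\noindent$(*)$ \emph{Let $M$ be a hermitian line bundle on $X$ and $\varphi$ a quasi-plurisubharmonic function with $i\Theta(M)+i\partial\dbar\varphi\geq\omega$. Let $\sigma_0$ be a smooth compactly supported section of $K_X+M$ with $I=\int|\dbar\sigma_0|^2e^{-\varphi}<\infty$. Then there is a holomorphic section $\sigma$ with $\int|\sigma-\sigma_0|^2e^{-\varphi}\leq I$.}
\medskip

If $\varphi$ is bounded above, $\sigma$ is square integrable. By the mean value inequality on balls of a fixed radius, a square integrable holomorphic section of a bundle pulled back from $Y$ is bounded and tends to zero at infinity.

Put $M=K_Y+(n+1)A$, and let $\cH$ be the Hilbert space of square integrable holomorphic sections of $M$ on $X$.

\begin{lemma}\label{base}
A closed subspace $\cH'\subset\cH$ of finite codimension has a compact base locus.
\end{lemma}
\begin{proof}
Let $x\in X$. Let $(t_j)$ be an orthonormal basis of the sections of $A$ on $Y$ which vanish at $p(x)$, and put $\varphi=n\log\sum|t_j|^2$. Then $\varphi\leq0$ and $i\partial\dbar\varphi\geq-n\omega$. On $Y$ we have $\varphi=2n\log\operatorname{dist}(p(x),\cdot)+O(1)$, uniformly in $x$.

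Take a section $\sigma_0$ of $M$ supported in a ball of fixed small radius around $x$, holomorphic on the ball of half that radius, with $|\sigma_0(x)|=1$ and with $C^1$ norm bounded independently of $x$. Apply $(*)$ to $(n+1)A$. Since $e^{-\varphi}$ is not integrable at $x$, we get $\sigma\in\cH$ with $|\sigma(x)|=1$ and $\|\sigma\|\leq C$, where $C$ does not depend on $x$.

Let $e_1,\dots,e_k$ be an orthonormal basis of the orthogonal complement of $\cH'$. If $x$ is a base point of $\cH'$, the Cauchy--Schwarz inequality gives $1\leq C^2\sum|e_j(x)|^2$. The right-hand side tends to zero at infinity.
\end{proof}

\begin{proposition}\label{sep}
Put $M'=K_Y+M+A$. Let $\Sigma\subset X$ be a finite set which meets no compact irreducible analytic subset of positive dimension. Then, for every $s$, the sections in $H^0_b(X,M')$ realise all collections of $s$-jets at the points of $\Sigma$.
\end{proposition}
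\begin{proof}
Let $\cH'\subset\cH$ consist of the sections with multiplicity at least $s+n$ at each point of $\Sigma$. Its base locus is compact, so the points of $\Sigma$ are isolated in it. Choose $\sigma_1,\dots,\sigma_k\in\cH'$ for which these points are isolated common zeros. The function $\varphi=\log\sum|\sigma_j|^2$ is bounded above, and $i\Theta(M+A)+i\partial\dbar\varphi\geq\omega$.

Apply $(*)$ to a section $\sigma_0$ of $M'$ which is supported close to $\Sigma$, is holomorphic near $\Sigma$, and has the required jets. The resulting section $\sigma$ is bounded. In coordinates $z$ centred at a point of $\Sigma$, the function $|\sigma-\sigma_0|^2|z|^{-2(s+n)}$ is integrable. So $\sigma$ and $\sigma_0$ have the same $s$-jet there.
\end{proof}

\subsection{Jets at a very general point}\label{sec-L}
From now on $p$ is Galois, $g$ is its $\Gamma$-reduction, and $d=\gd(X)$. In this subsection we assume $d>0$.

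Let $B$ be a very ample line bundle on $S$. The map $g$ is defined outside a set of codimension at least two, so $g^*B$ extends to a line bundle $L$ on $Y$. A basis of $H^0(S,B)$ pulls back to sections $t_j$ of $L$ on $Y$.

Suppose that a holomorphic section $\sigma$ of $L=q^*B$ on $X^\circ$ is bounded for a metric pulled back from $S$. Then $|\sigma|\leq C\max|t_j|$ for any metric on $L$. By Riemann's extension theorem, $\sigma$ extends to an element of $H^0_b(X,L)$.

Conversely, the manifolds $F_x$ are compact and connected. Hence:
\begin{equation}\label{pull}
\text{locally on $X^\circ$, every element of $H^0_b(X,L)$ is a pull-back by $q$.}
\end{equation}

\begin{proposition}\label{gen}
One can choose $B$ and a point $x\in X^\circ$ such that, for all $s$, the $s$-jets at $x$ of the elements of $H^0_b(X,L)$ span a space of dimension at least $\binom{s+d}{d}$.
\end{proposition}
\begin{proof}
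Let $\mu:Y'\to Y$ be a smooth projective modification, isomorphic over $Y^\circ$, such that $g'=g\circ\mu$ is holomorphic. As $Y^\circ\to S^\circ$ is proper, $g'^{-1}(S^\circ)=Y^\circ$. Let $T\subset Y'$ be the intersection of $n-d$ very general hyperplane sections. It is a manifold of dimension $d$, not contained in $\mu^{-1}(\Lambda)$, and $g':T\to S$ is onto and generically finite. By the Lefschetz theorem, $X_T=T\times_YX$ is a connected covering of $T$.

Let $M'_T$ be the line bundle on $T$ given by Proposition \ref{sep}. The pull-back to $T$ of an ample bundle on $S$ is big. So we can choose $B$ such that $g'^*B-M'_T$ has a non-zero section $\eta$ on $T$. Shrink $S^\circ$ so that, over it, $T\to S$ is finite and \'etale and $\eta$ has no zero.

For $x\in X^\circ$ put $\Sigma_x=F_x\cap X_T$. The map $q$ is a locally trivial differentiable fibration, and the degree of $F_x\to p(F_x)$ does not depend on $x$. So $\Sigma_x$ is a finite set of constant cardinality, whose points locally depend holomorphically on $x$. For $\sigma\in H^0_b(X_T,M'_T)$ put
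$$\Tr\sigma(x)=\sum_{y\in\Sigma_x}(\eta\sigma)(y)\in B_{q(x)}.$$
This section is holomorphic on $X^\circ$ and bounded for a metric pulled back from $S$. So it belongs to $H^0_b(X,L)$.

Choose $x$ with $q(x)\notin g'(T\cap\mu^{-1}(\Lambda))$. By Theorem \ref{CK} ii), a compact irreducible analytic subset of $X_T$ which meets $\Sigma_x$ is contained in $\Sigma_x$. By Proposition \ref{sep}, we may then give $\sigma$ any $s$-jet at one point of $\Sigma_x$, and the zero $s$-jet at the others. Near $x$, the section $\Tr\sigma$ is the pull-back of a germ of section of $B$ with an arbitrary $s$-jet at $q(x)$. Since $q$ is a submersion, the proposition follows.
\end{proof}

\subsection{From one point to every point}
Here is the main lemma. For a line bundle $L$ on $Y$, let $r_x(s)$ be the dimension of the space of $s$-jets at $x$ of elements of $H^0_b(X,L)$.

\begin{lemma}\label{wr}
Let $p:X\to Y$ be a Galois covering of a projective manifold, and let $L$ be any line bundle on $Y$. There is an integer $C$ such that
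$$r_x\big(C(s+1)\big)\geq\tfrac12\,r_y(s)\qquad\text{for all }x,y\in X\text{ and all }s\geq0.$$
\end{lemma}
\begin{proof}
a) Choose a non-zero rational section $e$ of $L$ and a transcendence basis of $\CC(Y)$. Let $\partial_1,\dots,\partial_n$ be the associated rational vector fields. Choose an effective divisor $\Delta_0\geq\dv e$ which also bounds the poles of the $\partial_j$, and put $\Delta=2\Delta_0$. If the poles of a meromorphic function $u$ are bounded by $k\Delta_0$, those of $\partial_ju$ are bounded by $(k+2)\Delta_0$. So, for $|\alpha|\leq s$, the formula $D_\alpha\sigma=\partial^\alpha(\sigma/e)$ defines on $Y$ a holomorphic differential operator
$$D_\alpha:L\to\cO_Y\big((s+1)\Delta\big)$$
of order at most $s$. Over a Zariski open subset of $Y$, the values of the $D_\alpha\sigma$ determine the $s$-jet of $\sigma$.

Fix a metric on $\cO_Y(\Delta)$, with curvature $\theta$. Positive currents in the class of $\theta$ have a fixed mass, hence bounded Lelong numbers. So there is a constant $C_0$ with the following property. If $\psi\not\equiv-\infty$ is $\theta$-plurisubharmonic on $Y$, and $\psi\leq\nu\log|z|^2+O(1)$ in coordinates centred at some point, then $\nu\leq C_0$. We take $C>2C_0+1$.

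b) Fix $s$ and $y$, and put $r=r_y(s)$. We may assume $r>0$. The rank of the $s$-jets is at least $r$ on a neighbourhood of $y$. So there are multi-indices $\alpha_1,\dots,\alpha_r$ of length at most $s$ such that the Wronskian
$$\Wr(\sigma_1,\dots,\sigma_r)=\det(D_{\alpha_j}\sigma_k)_{j,k}\in H^0\big(X,r(s+1)\Delta\big)$$
is non-zero for some $\sigma_1,\dots,\sigma_r\in H^0_b(X,L)$. Define a function on $X$ by
$$\Psi=\sup\Big\{|\Wr(\sigma_1,\dots,\sigma_r)|\ :\ \sup_X|\sigma_k|\leq1\text{ for all }k\Big\}.$$
By Cauchy's inequalities, the Wronskians in this family are uniformly bounded and locally equicontinuous. So $\Psi$ is finite and continuous, and it is not identically zero. The group $\Gamma$ permutes the family, so $\Psi$ descends to $Y$. Then
$$\psi=\frac1{r(s+1)}\log\Psi^2$$
is a $\theta$-plurisubharmonic function on $Y$.

c) Put $m=C(s+1)$ and suppose that $r_x(m)<r/2$. Let $\sigma_1,\dots,\sigma_r$ be bounded sections. After an invertible linear substitution with constant coefficients, more than $r/2$ of them have a zero $m$-jet at $x$. In the corresponding columns of the determinant, all entries have multiplicity at least $m-s\geq(C-1)(s+1)$ at $x$. The substitution only multiplies the determinant by a non-zero constant. Hence every Wronskian has multiplicity at least $\frac12(C-1)r(s+1)$ at $x$.

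The family which defines $\Psi$ is uniformly bounded. So the Schwarz lemma gives $\psi\leq\frac12(C-1)\log|z|^2+O(1)$ near $p(x)$. This contradicts the choice of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}]
Take the line bundle $L$ of Proposition \ref{gen}. By Lemma \ref{wr}, $r_x(C(s+1))\geq\frac12\binom{s+d}{d}$ for all $x$ and $s$. Since $r_x$ is non-decreasing, the theorem follows.
\end{proof}

\section{Functions on the normal bundle}
\subsection{Leading terms}\label{sec-lead}
Theorem \ref{main} is the case of the next statement in which $U$ is a tubular neighbourhood. The general case is needed in sect.~\ref{sec-eq}.

\begin{theorem}\label{dom}
Let $U$ be a complex manifold, and let $Z\subset U$ be a projective submanifold with normal bundle $N$. Let $U\to Y$ be a holomorphic map of generic rank $n$ such that the image of $\pi_1(Z)$ in $\Gamma$ is finite. Then $a(N)\geq d=\gd(X)$.
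\end{theorem}
\begin{proof}
We may assume $d>0$. Shrink $U$ so that it deformation retracts onto $Z$. Then replace it by the finite Galois covering defined by the kernel of $\pi_1(U)\to\Gamma$. This does not change $a(N)$, since the old ring $R(N)$ is the ring of invariants of a finite group in the new one. The map now lifts to $f:U\to X$. As $X$ is not compact, $Z\neq U$.

a) Let $L$ be as in Proposition \ref{gen}, and put $W=H^0_b(X,L)$. For $\sigma\in W\setminus\{0\}$, let $\ord\sigma$ be the order of vanishing of $f^*\sigma$ along $Z$. Its leading term
$$\ini\sigma\in H^0(Z,f^*L\otimes S^{\ord\sigma}N^*)$$
is a non-zero section of $f^*L$ on the total space of $N$, homogeneous along the fibres. Let $W_m\subset W$ be the subspace defined by $\ord\geq m$.

Apply Lemma \ref{toug} at a point $z\in Z$. It shows that the elements of $W_{\kappa(m+1)}$ have a zero $m$-jet at $f(z)$. So Theorem \ref{jets} gives $\varepsilon'>0$ such that
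\begin{equation}\label{growth}
\dim W/W_m\geq\varepsilon'm^d\qquad\text{for all large }m.
\end{equation}

b) Fix $\tau\in W\setminus\{0\}$. Let $\overline N$ be the projective completion of $N$, and $E$ its divisor at infinity. For $\sigma\in W\setminus\{0\}$ put
$$h_\sigma=f^*(\sigma/\tau),\qquad Q_\sigma=\ini\sigma/\ini\tau\in\CC(\overline N).$$
Let $\KK$ be the field generated over $\CC$ by the $Q_\sigma$.

Take local coordinates $(z,w)$ on $U$ with $Z=\{w=0\}$. They also serve as coordinates on $N$. Near a point of $N$ where $\ini\tau\neq0$, the function
\begin{equation}\label{scale}
h_\sigma^t(z,w)=t^{\ord\tau-\ord\sigma}\,h_\sigma(z,tw)
\end{equation}
extends holomorphically across $t=0$, with $h^0_\sigma=Q_\sigma$. By \eqref{pull}, the differentials of any $d+1$ functions $h_\sigma$ have zero exterior product. Letting $t\to0$, we get the same for the $Q_\sigma$. So $\KK$ has transcendence degree at most $d$.

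c) Let $D$ be the closure in $\overline N$ of the divisor of $\ini\tau$. If $\ord\sigma<m$, then $Q_\sigma\in\KK(D+mE)$. The map $\sigma\mapsto Q_\sigma$ induces a linear embedding of $W_j/W_{j+1}$ in the space of functions homogeneous of degree $j-\ord\tau$. Hence $\dim\KK(D+mE)\geq\dim W/W_m$. By \eqref{growth} and Lemma \ref{count} 2),
$$\dim\KK(mE)\geq\varepsilon'm^d-O(m^{d-1}).$$
The elements of $\KK(mE)$ are regular on $N$, so they lie in $\KK\cap R(N)$. Apply Lemma \ref{count} 1) to the field generated by this ring. We conclude:
\begin{equation}\label{indep}
\text{$\KK\cap R(N)$ contains $d$ algebraically independent elements.}
\end{equation}
This proves the theorem. It also shows that $\KK$ has transcendence degree exactly $d$.
\end{proof}

\subsection{Weak Lefschetz theorem and negativity}
\begin{proof}[Proof of Corollary \ref{cor}]
1) Let $X$ be the covering defined by the normal closure. Theorem \ref{main} gives $\gd(X)\leq a(N)=0$, so the covering is finite.

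2) Applied to the universal covering, the theorem gives $a(N)\geq n$. Now $R(N)$ is the ring of sections of $\cO(1)$ on the bundle of lines of $N$, a manifold of dimension $n-1$. So $\cO(1)$ is big, which is the definition of bigness for $N^*$.
\end{proof}

\section{The case of a nef normal bundle}
\subsection{Functions on a nef bundle}

\begin{lemma}\label{nef}
Let $N$ be a nef vector bundle of rank $c$ on a projective manifold $Z$.
\begin{enumerate}
\item[1)] For every $z\in Z$, the restriction $R(N)\to\CC[N_z]$ is injective. In particular $a(N)\leq c$.
\item[2)] If $a(N)=c$, then $N$ becomes trivial on a finite \'etale covering of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) If $V$ is a nef bundle, a non-zero section of $V^*$ has no zero. Otherwise $V$ would have a quotient of negative degree on the normalisation of a suitable curve through a zero. Apply this to $V=S^mN$.

2) Choose homogeneous, algebraically independent elements $P_1,\dots,P_c$ of $R(N)$. By 1), their Jacobian along the fibres is a non-zero section of $(S^kN\otimes\det N)^*$, for some $k$. It has no zero, so $\det N^*$ is a quotient of $S^kN$ and is nef. Then $N^*=\Lambda^{c-1}N\otimes\det N^*$ is nef, that is, $N$ is numerically flat.

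Numerically flat bundles form a neutral Tannakian category, with fibre functor $V\mapsto V_z$ \cite{Lan}. Let $\mathcal G\subset GL(N_z)$ be the Tannakian monodromy group of $N$. It fixes the $P_j$, and $\CC(N_z)$ is a finite extension of $\CC(P_1,\dots,P_c)$. So $\mathcal G$ is finite. By Nori's construction \cite{Nor76}, $N$ is associated with a principal $\mathcal G$-bundle over $Z$. A connected component of this bundle is the required covering.
\end{proof}

\begin{corollary}
Let $V\subset Y$ be a submanifold with nef normal bundle, and let $X_V$ be a connected component of $p^{-1}(V)$. Then $\gd(X)\leq\gd(X_V)+\codim V$. In particular, if $Y$ has generically large fundamental group, so does $V$.
\end{corollary}
\begin{proof}
Let $Z$ be a general fibre of the $\Gamma$-reduction of $X_V\to V$. Its normal bundle in $Y$ is an extension of a nef bundle by a trivial one. So it is nef, and its rank is $\gd(X_V)+\codim V$. Apply Theorem \ref{main} and Lemma \ref{nef} 1).
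\end{proof}

\subsection{Specialisation of the general fibres}
In this subsection and the next, $i:Z\to Y$ is an immersion with nef normal bundle $N$ of rank $c$, and $G=i_*\pi_1(Z)$ has finite image in $\Gamma$. As before, $g$ is the $\Gamma$-reduction and $H$ is the image of the fundamental group of a general fibre.

\begin{proposition}\label{spec}
The set $i(Z)$ lies in a fibre of $g$, and $G\cap H$ has finite index in $G$.
\end{proposition}
\begin{proof}
We may assume $d>0$, and replace $Z$ by a finite \'etale covering. We use the notation of sect.~\ref{sec-lead}, with $U$ a tubular neighbourhood.

a) Choose a transcendence basis $Q=(Q_{\sigma_1},\dots,Q_{\sigma_d})$ of $\KK$. Put $h^t=(h^t_{\sigma_1},\dots,h^t_{\sigma_d})$, as in \eqref{scale}. Let $P_1,\dots,P_d$ be the functions given by \eqref{indep}. By Lemma \ref{nef} 1), they remain independent on each fibre of $N$. At a general point of $N$, their differentials are linear combinations of the $dQ_{\sigma_j}$. So $\partial Q/\partial w$ has generic rank $d$.

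Let $\delta$ be a non-zero section of a line bundle on $Y$ which vanishes on $Y\setminus Y^\circ$. Choose $(z_0,w_0)\in N$ where $\ini\tau$ and $\ini\delta$ do not vanish and $\partial Q/\partial w$ has rank $d$. For $(z,w)$ near $(z_0,w_0)$ and small $t\neq0$, the point $f(z,tw)$ lies in $X^\circ$. Put $q^t(z,w)=q(f(z,tw))$.

By \eqref{pull}, $\ker dq^t\subset\ker dh^t$. Since $dh^t$ has rank $d=\dim S$, these kernels are equal. The implicit function theorem gives a holomorphic solution $w(z,t)$ of
$$h^t(z,w)=Q(z_0,w_0),\qquad w(z_0,0)=w_0,$$
for $z$ in a ball $\Omega\subset Z$ and $t$ in a small disc. For $t\neq0$, the map $q^t$ is constant on its graph. Put
$$\phi_t(z)=p\circ f\big(z,t\,w(z,t)\big).$$
Then $\phi_0=i_{|\Omega}$, and for $t\neq0$ the set $\phi_t(\Omega)$ lies in a general fibre $F_t$ of $g$. Along some sequence $t\to0$, the $F_t$ converge to a fibre. This fibre contains $i(\Omega)$, hence $i(Z)$.

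b) Let $Y_H\to Y$ be the covering defined by $H$, and lift the family $\phi_t$ to $\tilde\phi_t:\Omega\to Y_H$. For $t\neq0$, the fibre $F_t$ lifts isomorphically to a submanifold $\tilde F_t$ containing $\tilde\phi_t(\Omega)$.

The $\tilde F_t$ are connected and have the same volume. By Lelong's lower bound for the volume of an analytic set in a ball, their diameters are bounded. So they stay in a compact set as $t\to0$. By Bishop's theorem \cite{Bis}, a subsequence converges to a compact analytic set $\tilde F$, which contains $\tilde\phi_0(\Omega)$.

Let $\tilde Z$ be the connected component of $Z\times_YY_H$ which contains this lift of $\Omega$. The map $\tilde Z\to Y_H$ is proper, and its image lies in $\tilde F$ by analytic continuation. So $\tilde Z$ is compact. Its degree over $Z$ is $[G:G\cap H]$, which is therefore finite.
\end{proof}

\subsection{The case of equality}\label{sec-eq}
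When $d=c$, we show that a finite covering of $Z$ deforms without obstruction. Each obstruction is killed by Theorem \ref{dom}, applied to an infinitely near copy of $Z$.

\begin{proposition}\label{equal}
Assume $d=c$. Then, in a finite \'etale covering of a tubular neighbourhood of $Z$, the preimage of $Z$ is the central fibre of a proper submersion from one of its neighbourhoods onto a ball. Moreover $i(Z)$ is a fibre of $g$.
\end{proposition}
\begin{proof}
By Theorem \ref{main} and Lemma \ref{nef}, we may pass to a finite covering and assume that $N$ is trivial and that the tubular neighbourhood lifts to $f:U\to X$. The Galois covering $X\times\CC\to Y\times\CC/\ZZ[i]$ has $\gd=c+1$, because the last coordinate $t$ is constant on compact connected analytic sets.

a) We construct manifolds $U_k$, with holomorphic maps $U_k\to U\times\CC$ which are isomorphisms over $\{t\neq0\}$, such that $t$ is a submersion on $U_k$. We also construct submanifolds $Z_k\subset\{t=0\}\subset U_k$, which map isomorphically onto $Z\times\{0\}$ and have trivial normal bundle in $\{t=0\}$.

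Start with $U_0=U\times\CC$ and $Z_0=Z\times\{0\}$. Given $(U_k,Z_k)$, the normal bundle $N_k$ of $Z_k$ in $U_k$ is an extension
$$0\to\cO_Z^{\,c}\to N_k\xrightarrow{\ dt\ }\cO_Z\to0,$$
so it is nef. Theorem \ref{dom}, applied to $U_k\to Y\times\CC/\ZZ[i]$, gives $a(N_k)\geq c+1$. By Lemma \ref{nef}, $N_k$ is trivial on a finite \'etale covering. The extension splits on that covering, hence on $Z$ by taking the trace.

Let $U_{k+1}$ be the blow-up of $U_k$ along $Z_k$, with the strict transform of $\{t=0\}$ removed. The function $t$ is a submersion on $U_{k+1}$, and its zero set is
$$\{v\in N_k:dt(v)=1\}\simeq Z\times\CC^c.$$
Let $Z_{k+1}$ be the section given by a splitting. For $k=0$ the splittings correspond to the elements $a_1\in H^0(Z,N)=\CC^c$, and we may choose any of them.

b) Let $(z,w)$ be local coordinates on $U$ with $Z=\{w=0\}$. By induction, $U_k$ has local coordinates $(z,w_k,t)$ such that $Z_k=\{w_k=t=0\}$ and
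$$w=a_1(z)t+\dots+a_k(z)t^k+t^kw_k.$$
The ideal $(w-\sum_{j<k}a_j(z)t^j,\ t^k)$ consists of the germs on $U\times\CC$ whose pull-back to $U_k$ is divisible by $t^k$ along $Z_k$. So it does not depend on the coordinates. These ideals define compatible flat deformations of $Z$ in $U$ over the rings $\CC[t]/(t^k)$, with first order term $a_1$.

The germ at $[Z]$ of the Douady space of $U$ embeds in its Zariski tangent space $H^0(Z,N)$. We have shown that it contains formal arcs with arbitrary tangent vector. The lowest order term of a non-zero equation of this germ would then vanish identically, which is absurd. So the germ is smooth of dimension $c$.

The evaluation $H^0(Z,N)\to N_z$ is bijective for all $z$. Hence the map from the universal family to $U$ is an isomorphism between neighbourhoods of $Z$. This gives the submersion.

c) Let $Z'$ be a fibre of this submersion through a point $u$ with $p(f(u))\notin\Lambda$. By Theorem \ref{CK}, $f(Z')\subset F_{f(u)}$. Both sets have dimension $n-c$, so they are equal. Letting $u$ tend to a point of $Z$, we see that $i(Z)$ is a limit of general fibres of $g$.
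\end{proof}

\subsection{Factorisation}
\begin{proof}[Proof of Theorem \ref{fact}]
Call a normal subgroup $K$ of $\pi_1(Y)$ \emph{admissible} if $K\cap G$ has finite index in $G$. Let $d(K)$ be the invariant $\gd$ of the associated covering. Choose an admissible $K$ with $d(K)$ maximal, and let $g:Y\dashrightarrow S$ be the corresponding $\Gamma$-reduction.

Assertion 1) follows from Proposition \ref{spec}, Theorem \ref{main} and Lemma \ref{nef}. Assertion 2) holds because $\dim S>0$ exactly when some admissible subgroup has infinite index. Assertion 4) is Proposition \ref{equal}. The first part of 3) is in Proposition \ref{spec}.

It remains to consider the normal closure $K'$ of a finite index subgroup of $G\cap H$. It is contained in $H$, and $K''=K\cap K'$ is admissible. Let $g''$ be the $\Gamma$-reduction defined by $K''$. Since $K''\subset K$, the fibre of $g''$ through a very general point lies in the fibre of $g$, by Theorem \ref{CK} ii). Since $d(K'')\leq d(K)$, the two fibres are equal. By Theorem \ref{CK} i), $H$ has finite image in $\pi_1(Y)/K''$. Hence $K'$ has finite index in $H$.
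\end{proof}

\begin{remark}
In Theorem \ref{fact} 1), the fibre may be singular along $i(Z)$. Let $V$ be an elliptic surface over a curve of genus two, with a section and a nodal fibre. Take $Y=V\times\mathbb P^1$ and $Z=\{\text{node}\}\times\mathbb P^1$. Then $N$ is trivial of rank two, and $S$ is the curve of genus two.
\end{remark}

\begin{remark}
The cocompact action of $\Gamma$, used in Lemma \ref{wr}, cannot be replaced by bounded geometry. The total space of a non-torsion unitary flat line bundle $N$ on a compact curve is a complete K\"ahler surface of bounded geometry. Its only compact curve is the zero section, and yet $a(N)=0$.

We do not know whether, in Corollary \ref{cor} 1), the group $i_*\pi_1(Z)$ itself always has finite index. For the diagonal of $Y\times Y$, this is Esnault's question (see \cite{BKT}): does a projective manifold with infinite fundamental group carry a non-zero symmetric differential?
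\end{remark}

\end{document}
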